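# Bäcklund classes of rational solutions of the non-Abelian KdV eigenfunction equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the $d\times d$ KdV eigenfunction equation and of its higher flows which are rational in $x$ are studied, with no restriction on the poles and no decay assumption. Those whose Schrödinger operator has eigenfunctions of exponential type are classified up to Bäcklund transformations. This condition is proved to hold automatically for time-independent solutions and for every flow of order at least $2d+1$. A plane curve of degree $d$ is a complete invariant, and the classes form an affine space of dimension $d(d-1)/2$. Each class contains a polynomial solution $e^{xA}G(t)e^{xJ}$ with $A$ and $J$ nilpotent. Thus the constant solution generates all rational solutions only in the Abelian case. The matrix KdV flows are classified in the same way: all rational solutions of the flow of order $2m+1$ satisfy the growth condition if and only if $m>d$.

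***Keywords:*** Bäcklund transformations; KdV eigenfunction equation; matrix KdV hierarchy; rational solutions; spectral curves.

**AMS Classification:** 37K35; 35Q53; 34M35.

## 1 Introduction

Bäcklund transformations produce new solutions of soliton equations from known ones [16]. In [6], Carillo and Schiebold apply an invariance induced by the Möbius group to the KdV eigenfunction equation $w_t=w_{xxx}-3w_xw_{xx}/w$. From a constant they obtain the time-independent solutions $(k_1^2x+k_2)^{-1}$, and they remark that solutions can also be constructed in the non-commutative case. The non-Abelian equation, introduced in [5] under the name meta-mKdV, is
$$Q_t=Q_{xxx}-3Q_{xx}Q^{-1}Q_x .\tag{1}$$
It is linked to the matrix KdV equation by $U=-Q_{xx}Q^{-1}$. The present study asks which rational $d\times d$ solutions exist, and which of them are connected by Bäcklund transformations.

In the scalar case, the decaying rational KdV solutions are Darboux transforms of zero [1, 3]. In the matrix case, Goncharenko and Veselov [10] proved the same for rational potentials with regular singularities and trivial monodromy which vanish at infinity. Weikard [19] constructed commuting operators when the coefficients are bounded at infinity, and Wilson [20] described decaying rational matrix KP solutions through Calogero–Moser spaces. Particular polynomial potentials appear in [18]. However, a rational solution of (1) generally has an unbounded potential, and no classification covering this case seems to be known. It is shown below that the decaying solutions all lie in one class of a family which contains curves of arbitrarily large genus as $d$ grows.

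Section 2 gives the definitions and Section 3 states the results. Section 4 bounds the growth of the eigenfunctions. Section 5 constructs the invariant and proves that it is complete. In Section 6 a polynomial solution is built in each class and examples are given. The last Section indicates what remains open.

## 2 Bäcklund transformations and rational solutions

Let $D=\partial_x$ and $L=D^2+U$, where $U$ is a $d\times d$ matrix. For $m\ge1$ put $B=4^m(L^{m+1/2})_+$, where $L^{1/2}=D+O(D^{-1})$ and $+$ denotes the differential part. The $m$-th *KdV flow* and the $m$-th *eigenfunction flow* are, respectively,
$$L_t=[B,L],\tag{2}$$
$$Q_t=BQ,\qquad U=-Q_{xx}Q^{-1}.\tag{3}$$
Differentiation of $LQ=0$ shows that (3) implies (2). For $m=1$, equation (2) is $U_t=U_{xxx}+3\{U,U_x\}$ and (3) is (1).

Let $K$ be the field of meromorphic functions of $t$ on a disc. The disc is shrunk whenever an algebraic function, or a solution of a linear ordinary differential equation, has to belong to $K$. A solution is *rational* if its entries lie in $K(x)$.

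Put $N=2d$. The equations $L\psi=\lambda\psi$ and $\psi_t=B\psi$, written for the vector $(\psi,\psi_x)$, define commuting operators
$$\nabla_x=\partial_x-\mathcal U,\qquad \nabla_t=\partial_t-\mathcal V,\qquad \mathcal U,\mathcal V\in M_N(K(x)[\lambda]).$$
Let $\lambda=z^2$ and $\mu=(4\lambda)^m$. The operator $B-4^mDL^m$ has order at most $2m-1$. Hence, in the *balanced variables* $(\psi,\psi_x/z)$,
$$\mathcal U=z\sigma+O(z^{-1}),\qquad \mathcal U-\mu^{-1}\mathcal V=O(z^{-1}),\qquad \sigma=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.\tag{4}$$
Here $O(z^{-1})$ is a polynomial in $z^{-1}$ without constant term, whose coefficients are differential polynomials in $U$.

**Definition.** *A Bäcklund transformation from a rational solution $U_0$ of (2) to another one, $U$, is an operator $P\in M_d(K(x)[D])$ such that*
$$LP=PL_0,\qquad P_t=BP-PB_0,$$
*and which maps $\ker(L_0-\lambda)$ bijectively onto $\ker(L-\lambda)$ for generic $\lambda$. In this case $U_0$ and $U$ are called equivalent. Solutions of (3) are equivalent if their potentials are.*

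The leading coefficient of $P$ may be singular, as in [14]. For $d=1$, the inversion $w\mapsto1/w$ corresponds to $P=D-w_x/w$. The invariance $w\mapsto\hat w$ of [6] is a product of two such transformations, since $1/w$ and $1/\hat w$ solve the same Schrödinger equation.

The *Katz invariant* of a linear system at a singular point is the largest degree of the exponential factors in its formal solutions [12, 15]. It is a rational number whose denominator does not exceed the size of the system, and it vanishes exactly at regular singular points. It is unchanged by rational gauge transformations. For a block triangular system it is the maximum over the diagonal blocks.

**Definition.** *Let $\kappa$ be the Katz invariant of $\nabla_x$ at $x=\infty$, for generic $t$ and $\lambda$. A rational solution is tame if $\kappa\le1$, that is, if its eigenfunctions have exponential type.*

For instance, $U$ is tame if it is bounded at infinity. A solution $Q$ is tame if one of the associated mKdV solutions $Q_xQ^{-1}$ and $Q^{-1}Q_x$ is bounded at infinity. In the second case this follows from the substitution $\psi=Qy$, which gives $y_{xx}+2Q^{-1}Q_xy_x=\lambda y$.

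## 3 The classification

**Theorem 1.** *Let $U$ be a rational solution of the $m$-th KdV flow. For generic $t$ and $\lambda$, all solutions of $L\psi=\lambda\psi$ are meromorphic in $x$, and*
$$\kappa\le1+\frac1{2m}.$$
*Moreover, $U$ is tame in each of the following cases:*

- *(a) $m>d$;*
- *(b) $m=d$, and $U$ is the potential of a rational solution of (3);*
- *(c) $U$ does not depend on $t$.*

*For every $m\le d$ the bound on $\kappa$ is attained, so that (a) is sharp.*

Put $s=k^2-\lambda$. A polynomial is called *admissible of degree $d$* if it has the form
$$\chi(k,s)=s^d+\sum_{i+j<d}c_{ij}k^is^j,\qquad c_{ij}\in\mathbb C .$$

**Theorem 2.** *Fix $m\geq 1$ and $d\ge1$.*

- *(i) For a tame rational solution, $L\psi=\lambda\psi$ has a basis of solutions $R_je^{k_jx}$, $1\le j\le N$, with $R_j$ rational in $x$. The product $\chi=\prod_j(k-k_j)$ is an admissible polynomial of degree $d$, independent of $t$. It is called the spectral polynomial.*
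- *(ii) Two tame rational solutions are equivalent if and only if they have the same spectral polynomial.*
- *(iii) Every admissible $\chi$ of degree $d$ is the spectral polynomial of a solution $U=e^{xA}Y(t)e^{-xA}$ of (2), with $A$ constant and nilpotent.*
- *(iv) Such a $\chi$ is the spectral polynomial of a tame rational solution of (3) if and only if $k^d$ divides $\chi(k,k^2)$. In that case it is the spectral polynomial of a solution*
$$Q=e^{xA}G(t)e^{xJ},\qquad A,\ J\ \text{constant and nilpotent}.\tag{5}$$

The divisibility condition determines $c_{00},\dots,c_{d-1,0}$ in terms of the other coefficients. This gives the following consequence.

**Corollary.** *The classes of tame rational solutions of (1), or of any flow (3), form an affine space of dimension $d(d-1)/2$. They contain all time-independent rational solutions, and all rational solutions if $m\ge d$.*

In particular, a solution which is rational for the whole hierarchy is tame. If $U$ is bounded at infinity, then $\chi=\det(s+U(\infty))$ describes a union of parallel lines. The potentials of [10] thus lie in the single class $\chi=s^d$. Within that class the result of [10] is finer, because its intertwining operators are monic.

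## 4 Growth of the eigenfunctions

The tool is the convexity of spectral radii of differential modules, familiar from non-Archimedean analysis [13]. Here it is applied to the Lax pair, with the size of $\lambda$ as the variable.

### 4.1 Three convex functions

Fix the point $x=\infty$ or a point $x=a\in K$, and set:

| point | $\xi$ | $h$ | $h'$ | $c_*$ |
|---|---|---|---|---|
| $\infty$ | $x$ | $-1$ | $0$ | $1/(2m)$ |
| $a$ | $(x-a)^{-1}$ | $1$ | $1$ | $1$ |

For $f\in K(x)$, let $\deg f$ be the order of its pole at the point. For real $c$ put
$$\deg_c\sum_j f_j\lambda^j=\max_j\,(\deg f_j+2cj).$$
This extends to $K(x,z)$ as the negative of a valuation, with $\deg_cz=c$. The degree of a vector or matrix is the largest degree of its entries. For an additive operator $T$ define
$$\|T\|=\sup_{v\neq0}\,(\deg_cTv-\deg_cv),\qquad \operatorname{sp}T=\lim_{n\to\infty}\|T^n\|/n .$$
Then $\|\partial_x\|\le h$ and $\|\partial_t\|\le h'$. The number $\operatorname{sp}T$ does not depend on the basis. For commuting operators, $\operatorname{sp}(T+T')\le\max(\operatorname{sp}T,\operatorname{sp}T')$.

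Let $\nabla=\partial-\mathcal A$, where $\partial$ is a derivation with $\|\partial\|\le\eta$. Let $\mathcal A_n$ be the matrix whose columns are the images of the standard basis under $\nabla^n$. The Leibniz rule gives
$$\deg_c\mathcal A_n\le\|\nabla^n\|\le\max_{0\le i\le n}\big(\deg_c\mathcal A_i+(n-i)\eta\big),\tag{6}$$
and hence
$$\max(\eta,\operatorname{sp}\nabla)=\max\big(\eta,\ \limsup\tfrac1n\deg_c\mathcal A_n\big).\tag{7}$$
In particular, the quantity (7) is unchanged when the valued field is extended. Define
$$\rho(c)=\max(h,\operatorname{sp}\nabla_x),\qquad r(c)=\max(h',\operatorname{sp}\nabla_t),$$
$$g(c)=\max\big(h,\ h'-2mc,\ \operatorname{sp}(\nabla_x-\mu^{-1}\nabla_t)\big).$$
These functions have the following properties.

1. By (7) they are convex and finite on $\mathbb R$, hence continuous. Since $\mathcal U$ and $\mathcal V$ are polynomial in $\lambda$, both $\rho$ and $r$ are nondecreasing.
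2. Since $\nabla_x$ and $\nabla_t$ commute, $\rho\le\max(g,\,r-2mc)$ and $g\le\max(\rho,\,r-2mc)$.
3. By (4), for large $c$ one has $r(c)\le(2m+1)c$ and $g(c)=h$. By convexity, $g$ is strictly decreasing wherever $g>h$.
4. The Katz invariant of $\nabla_x$ at the point equals $\rho(0)-h$. This is its standard description by the growth of iterates [12].

**Lemma 3.** *Let $c_1\ge\max(h,0)$. If $r(c)\le(2m+1)c$ for all $c>c_1$, then $\rho(c)\le c$ for all $c\ge c_1$.*

*Proof.* Otherwise $\rho(c)>c$ on an interval to the right of $c_1$. There $r-2mc<\rho$, so property 2 gives $\rho=g>h$. Thus $\rho$ is strictly decreasing on this interval, contrary to property 1. ∎

**Lemma 4.** *If $c>0$ is irrational and $r(c)>\rho(c)+h'-h$, then $r(c)\in\frac{2c}{N!}\mathbb Z$.*

*Proof.* The argument $c$ is omitted. Note that $r>h'$, so $r=\operatorname{sp}\nabla_t$. Fix a small $\varepsilon>0$ and, for $v\in K(x,\lambda)^N$, put
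$$|v|=\sup_{i,j\ge0}\big(\deg_c\nabla_x^i\nabla_t^jv-i(\rho+\varepsilon)-j(r+\varepsilon)\big).$$
The difference $|v|-\deg_cv$ is nonnegative and bounded. The Leibniz rule, applied to $f$ and to $1/f$, gives $|fv|=\deg_cf+|v|$. Moreover $|\nabla_xv|\le|v|+\rho+\varepsilon$ and $|\nabla_tv|\le|v|+r+\varepsilon$.

Among the bases with all $|b_i|\le0$, choose one for which $\deg_c\det(b_1,\dots,b_N)$ is within $\varepsilon$ of its supremum. The values of $\deg_c$ are dense in $\mathbb R$. So, by Cramer's rule, the coordinates of any $v$ have degree at most $|v|+\varepsilon$. In this basis, therefore,
$$\deg_c\mathcal U\le\rho+2\varepsilon,\qquad \deg_c\mathcal V\le r+2\varepsilon .$$

Let $r'=\max_{1\le n\le N}\frac1n\deg_c\operatorname{tr}\mathcal V^n$, so that $r'\le r+2\varepsilon$. Newton's identities and the Cayley–Hamilton theorem give $\deg_c\mathcal V^N\le r'+(N-1)(r+2\varepsilon)$. Every other term in the expansion of $(\partial_t-\mathcal V)^N$ contains $\partial_t$. Hence
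$$Nr\le\|\nabla_t^N\|\le\max(r',h')+(N-1)(r+2\varepsilon).$$
Since $r>h'$, it follows that $r'=r+O(\varepsilon)$.

Choose $n\le N$ such that $f=\operatorname{tr}\mathcal V^n$ has degree $nr'$. As $c$ is irrational, $f$ has a single leading monomial $\alpha\xi^i\lambda^j$, with $\alpha\in K$. The identity $\mathcal V_x=\mathcal U_t+[\mathcal U,\mathcal V]$ gives $f_x=n\operatorname{tr}(\mathcal V^{n-1}\mathcal U_t)$, whence
$$\deg_cf_x\le(n-1)r+\rho+h'+O(\varepsilon).$$
If $i\ne0$, the left-hand side equals $nr'+h$, which contradicts the hypothesis for small $\varepsilon$. So $i=0$ and $r'=2cj/n\in\frac{2c}{N!}\mathbb Z$. Now let $\varepsilon\to0$. ∎

**Proposition 5.** $\rho(c_*)\le c_*$.

*Proof.* Let $c_1\ge c_*$ be minimal such that $r(c)\le(2m+1)c$ for all $c\ge c_1$. By Lemma 3, $\rho(c_1)\le c_1$.

Suppose that $c_1>c_*$. Then $r(c_1)=(2m+1)c_1>\rho(c_1)+h'-h$, so Lemma 4 applies to every irrational $c$ near $c_1$. The continuous function $r(c)/c$ therefore takes values in a discrete set near $c_1$, and is equal to $2m+1$ there. This contradicts minimality. ∎

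### 4.2 Monodromy

Meromorphic continuation of solutions of soliton equations is due to Domrin [7] and, for the matrix KdV equation, to Shumkin [17]. The fact needed here has a short direct proof for every $m$.

**Lemma 6.** *For generic $t_0$ and every $\lambda$, all solutions of $L\psi=\lambda\psi$ at $t=t_0$ are single-valued.*

*Proof.* Let $\gamma$ be a loop based at $x_0$ which avoids the poles. Its monodromy matrix $M(\lambda)$ is an entire function. For large $\lambda$, the loop $\gamma\times\{t_0\}$ is homotopic, in the domain where $U$ is holomorphic, to the closed loop
$$x\in\gamma,\qquad t=t_0-\mu^{-1}(x-x_0).$$
The connection is flat, so both loops have the same monodromy. Along the second one the connection form is $(\mathcal U-\mu^{-1}\mathcal V)\,dx$. By (4), the $d\times d$ blocks of $M$ satisfy
$$\begin{pmatrix}M_{11}&zM_{12}\\ z^{-1}M_{21}&M_{22}\end{pmatrix}=I+O(z^{-1}).$$
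Liouville's theorem gives $M_{11}=I$ and $M_{12}=0$. So continuation along $\gamma$ does not change $\psi(x_0)$, and $x_0$ is arbitrary. ∎

### 4.3 Proof of Theorem 1

By Proposition 5, $\rho(0)\le\rho(c_*)\le c_*$. At a finite point this says that the singularity is regular, so by Lemma 6 the eigenfunctions are meromorphic. At infinity it says that $\kappa\le1+1/(2m)$.

*(a)* If $\kappa>1$, then $\kappa\ge1+1/(2d)$, because its denominator is at most $2d$. This forces $m\le d$.

*(b)* Suppose that $m=d$ and $\kappa>1$. Then $\rho(0)=\rho(c_*)=1/(2d)$. Being convex and nondecreasing, $\rho$ is constant on $(-\infty,c_*]$.

Let $\rho_0$ be the number (7) for $\nabla_x$ at $\lambda=0$. Clearly $\rho_0\le\rho(c)$. On the other hand, $\deg_c\mathcal A_i$ tends to $\deg\mathcal A_i|_{\lambda=0}$ as $c\to-\infty$. Letting $c\to-\infty$ and then $n\to\infty$ in (6) gives $\lim_{c\to-\infty}\rho(c)\le\rho_0$.

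Thus the system at $\lambda=0$ has Katz invariant $1+1/(2d)$. But the columns of $Q$ span a trivial subsystem of size $d$. The quotient also has size $d$, so the denominator of this invariant is at most $d$, a contradiction.

*(c)* Here $\mathcal V_x=[\mathcal U,\mathcal V]$, so $\operatorname{tr}\mathcal V^n\in\mathbb C[\lambda]$. By (4) its degree in $z$ is at most $(2m+1)n$. For $\nabla_t$ one has $\mathcal A_n=(-\mathcal V)^n$, and the Cayley–Hamilton theorem gives $r(c)\le(2m+1)c$ at infinity for all $c>0$. Lemma 3 with $c_1=0$ yields $\kappa\le1$.

*Sharpness.* By adding a zero block it suffices to take $d=m$. Give the matrix $x^lE_{ij}$ the weight $ld+i-j$, where $E_{ij}$ are the matrix units. Let $\mathcal S$ be the finite-dimensional space of polynomial matrices of weight at most $1$.

A monomial of the flow with $p\le m+1$ factors contains $2m+3-2p\ge1$ derivatives, and each derivative lowers the weight by $d$. On $\mathcal S$ the monomial therefore has weight at most $m+1-d=1$. So the flow restricts to an ordinary differential equation on $\mathcal S$. Take the initial value
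$$\sum_{i<d}E_{i+1,i}+xE_{1d}.$$
Its eigenvalue problem is equivalent to $(\lambda-D^2)^dy=xy$, whose Katz invariant is $1+1/(2d)$. By (7), the invariant for generic $t$ is not smaller. ∎

## 5 Invariance: the spectral polynomial

### 5.1 Proof of Theorem 2 (i)

Halphen's theorem [11, 9] concerns a monic scalar linear equation whose coefficients are rational and bounded at infinity. It states that, if all solutions are meromorphic, then there is a basis of solutions $R_j(x)e^{k_jx}$ with $R_j$ rational.

A cyclic vector turns $\nabla_x$ into a scalar equation. By the Newton polygon, the condition $\kappa\le1$ means that its coefficients are bounded at infinity. By Theorem 1, Halphen's theorem therefore applies at generic $(t_0,\lambda_0)$.

Let $\Bbbk$ be the algebraic closure of $K(\lambda)$, and let $K_0\subset K$ be a countable field over which $U$ and its poles are defined. Evaluation at a generic $(t_0,\lambda_0)$ embeds $K_0(\lambda)$ in $\mathbb C$. This embedding extends to a field isomorphism $\Bbbk\to\mathbb C$, since both fields are algebraically closed and have the cardinality of the continuum. Consequently there is a basis of $\Bbbk(x)^N$ in which
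$$\nabla_x=\partial_x-\Delta,\qquad \Delta=\operatorname{diag}(k_1,\dots,k_N),\qquad k_j\in\Bbbk .\tag{8}$$
The $k_j$ are unique up to order, because $e^{kx}$ is not rational for $k\ne0$. By Galois invariance, $\chi=\prod_j(k-k_j)$ lies in $K(\lambda)[k]$.

From now on the point is $x=\infty$. A degree function $\nu$ on $\Bbbk$ (the negative of a valuation, trivial on $K$) is extended to $\Bbbk(x)$ by $\deg\sum a_ix^i=\max_i(i+\nu(a_i))$.

*Integrality.* If $\nu(\lambda)\le0$, this degree is at most $\deg_0$ on $K(x)[\lambda]$. By (7) and (8),
$$\nu(k_j)\le\operatorname{sp}\nabla_x\le\rho(0)\le0 .$$
Hence the $k_j$ are integral over $K[\lambda]$, and $\chi\in K[k,\lambda]$.

*Behaviour for large $\lambda$.* Embed $\Bbbk$ in the field of Puiseux series in $z^{-1}$, and take $\nu=c\deg_z$ with $c>0$. The resulting degree extends $\deg_c$.

In balanced variables, (4) and $\sigma^2=I$ give $\|\nabla_x^2-\lambda\|\le c-1$ for large $c$. In the basis (8), this operator multiplies the $j$-th basis vector by $k_j^2-\lambda$. Hence $c\deg_z(k_j^2-\lambda)\le c-1$, and so
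$$k_j^2-\lambda=o(z),\qquad k_j=\pm z+o(1).\tag{9}$$
Consider the curve $\chi=0$ in the $(k,s)$-plane. By integrality, $\lambda$ is unbounded on each of its unbounded branches, so $s/k\to0$ there by (9). The homogeneous part of highest degree of $\chi(k,s)$ is thus $\alpha s^n$ for some $\alpha$ and $n$. After the substitution $s=k^2-\lambda$, the leading term in $k$ is $\alpha k^{2n}$. Therefore $\alpha=1$ and $n=d$.

*Independence of $t$.* Write $\nabla_t=\partial_t-\mathcal W$ in the basis (8). Then $\mathcal W_x=\Delta_t+[\Delta,\mathcal W]$. The solutions of this equation which are rational in $x$ have the form $\mathcal W=x\Delta_t+\Omega$, with $\Omega\in M_N(\Bbbk)$.

Suppose that $\Delta_t\ne0$. By (9), $\deg_z\Delta_t=-\beta$ with $\beta>0$. For small $c>0$ one has $\|\partial_t-\Omega\|=O(c)$, while the diagonal matrix $x\Delta_t$ has degree $1-\beta c$. Hence $r(c)=1-\beta c$ for small $c>0$. This is impossible, because $r$ is nondecreasing. So $\Delta_t=0$, and the coefficients of $\chi$ lie in $\mathbb C$. ∎

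### 5.2 Proof of Theorem 2 (ii)

On eigenfunctions of $L_0$, every differential operator acts as $\psi\mapsto\alpha(\lambda)\psi+\beta(\lambda)\psi_x$, with polynomial matrices $\alpha$ and $\beta$ which determine it. In this way the operators $P$ with $LP=PL_0$ correspond $K$-linearly to the solutions of
$$\mathcal P_x=\mathcal U\mathcal P-\mathcal P\mathcal U_0,\qquad \mathcal P\in M_N(K(x)[\lambda]).\tag{10}$$
Bijectivity on generic eigenspaces means that $\det\mathcal P\ne0$. Equivalent solutions thus have gauge equivalent systems, and hence the same $\chi$.

Conversely, let $U$ and $U_0$ have the same $\chi$. By (8), the differential equation in (10) has an invertible solution over $\Bbbk(x)$. Expand it in a basis of a finite extension of $K(\lambda)$. Each component is a solution over $K(x,\lambda)$, and a generic complex linear combination of the components is invertible.

The denominator of this combination has no irreducible factor involving both $x$ and $\lambda$. Indeed, $\partial_x$ would raise the order of the pole along such a factor, whereas $\mathcal U$ and $\mathcal U_0$ are regular there. Multiplication by a polynomial in $\lambda$ thus gives an invertible solution of (10). Let $n$ be the order of the corresponding operator.

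It remains to satisfy the time equation. Let $\mathcal H$ be the $K$-space of operators $P$ of order at most $n$ with $LP=PL_0$. The leading coefficient of such a $P$ does not depend on $x$, so $\dim\mathcal H\le d^2(n+1)$.

For $P\in\mathcal H$, the operator $Z=L^{1/2}P-PL_0^{1/2}$ satisfies $L^{1/2}Z+ZL_0^{1/2}=0$. Comparison of leading terms gives $Z=0$. Hence
$$BP-PB_0=4^m\Big(P\,(L_0^{m+1/2})_- -(L^{m+1/2})_-\,P\Big)$$
has order less than $n$. By (2), the map $P\mapsto P_t-BP+PB_0$ also preserves the relation $LP=PL_0$. It is therefore a linear connection on $\mathcal H$, and on a smaller disc $\mathcal H$ has a basis which it annihilates. The function $\det\mathcal P$ is a nonzero polynomial on $\mathcal H$. So a generic complex combination of this basis is a Bäcklund transformation. ∎

## 6 Explicit solutions

### 6.1 Two reductions

Potentials obtained by conjugation with $e^{xA}$ occur, in the periodic case, in [2]. Here $A$ is nilpotent, so that they are polynomial in $x$.

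For $U=e^{xA}Ye^{-xA}$, the derivative $\partial_x$ acts on $Y$ as $[A,\cdot\,]$. Each flow (2) thus reduces to an ordinary differential equation for $Y(t)$. The operator $e^{-xA}Le^{xA}=(D+A)^2+Y$ has constant coefficients. Hence $U$ is tame and
$$\chi=\det(s+2kA+A^2+Y).\tag{11}$$
By Theorem 2 (i), this polynomial can be computed from the initial value of $Y$.

Likewise, for (5) the derivative acts on $G$ as $\delta G=AG+GJ$. Each flow (3) reduces to an ordinary differential equation for $G$. For equation (1) it reads
$$G_t=\delta^3G-3(\delta^2G)G^{-1}\delta G .$$
The potential is $e^{xA}Ye^{-xA}$, with $Y=-(\delta^2G)G^{-1}$.

It is therefore enough to find constant matrices such that
$$\det(s+2kA+E)=\chi,\qquad XJ^2+2AXJ+EX=0 .\tag{12}$$
For admissible $\chi$ the first equation implies $\det(s+2kA)=s^d$, so $A$ is nilpotent. It provides the initial value $Y=E-A^2$. If, in addition, $X$ is invertible and $J$ is nilpotent, then the initial value $G=X$ gives the same $Y$.

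### 6.2 Proof of Theorem 2 (iii) and (iv)

Determinantal representations of plane curves are classical [4]. The following refinement is needed.

**Lemma 7.** *Let $\chi$ be admissible of degree $d$ and irreducible, and let $k^n$ divide $\chi(k,k^2)$. Let $J$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere. Then (12) has a solution in which $X$ is a $d\times n$ matrix of rank $\min(d,n)$, and the stacked matrix $\binom{X}{XJ}$ has rank $n$.*

*Proof.* For $d=1$ take $s+2kA+E=\chi$ and $v=1$ below. Let $d\ge2$, and put $n'=\min(d,n)$. Consider two spaces of polynomials in $(k,s)$:

- those of degree at most $d-2$, a space of dimension $\binom d2$;
- those of degree at most $d-1$ whose restriction to $s=k^2$ is divisible by $k^{n'}$, a space of dimension $\binom d2+d-n'$.

No nonzero element of either space vanishes on the irreducible curve $\chi=0$. So a generic set $\Gamma$ of $\binom d2$ points of the curve imposes independent conditions on both.

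In particular, $\Gamma$ lies on no curve of degree $d-2$. By the Hilbert–Burch theorem [8, Ch. 3], its homogeneous ideal is generated by $d$ forms of degree $d-1$, which are the signed maximal minors of a $(d-1)\times d$ matrix of linear forms. Let $v$ be the column of these forms.

The homogenization of $\chi$ belongs to the ideal, so it equals $\ell v$ for a row $\ell$ of linear forms. Append $\ell$ to the matrix and dehomogenize. This gives a $d\times d$ matrix $T$, of degree one in $(k,s)$, with $\det T=\pm\chi$ and $Tv=(0,\dots,0,\chi)^{\mathsf T}$. The coefficient of $s$ in $T$ is invertible. After multiplication on the left by its inverse, $T=s+2kA+E$ and $\det T=\chi$.

Write $v(k,k^2)\equiv\sum_{i<n}x_ik^i \pmod{k^n}$, and put $X=(x_0,\dots,x_{n-1})$. The congruence $T(k,k^2)\,v(k,k^2)\equiv0\pmod{k^n}$ is the second equation of (12).

By the choice of $\Gamma$, the combinations of the entries of $v$ which vanish to order $n'$ on $s=k^2$ at the origin form a space of dimension $d-n'$. Hence $x_0,\dots,x_{n'-1}$ are independent, and $X$ has rank $n'$.

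Finally, by (12), the kernel of $\binom X{XJ}$ is invariant under $J$. If it were nonzero, it would contain the first standard basis vector. This is impossible, since $x_0\ne0$ when $n\geq1$. ∎

*Proof of (iii).* The irreducible factors of an admissible polynomial can be normalized to be admissible. Apply Lemma 7 with $n=0$ to each of them, and take the direct sum.

*Proof of sufficiency in (iv).* Write $\chi=\prod_i\chi_i$, where $\chi_i$ is admissible and irreducible of degree $d_i$, and repetitions are allowed. Choose $n_i\ge0$ with $k^{n_i}\mid\chi_i(k,k^2)$ and $\sum_i n_i=d$. Order the factors so that those with $n_i\le d_i$ come first.

Lemma 7 provides blocks $A_{ii}$, $E_{ii}$, $X_{ii}$ and $J_i$. Put $J=\bigoplus_i J_i$. The matrices $X$, $A$ and $E$ are now chosen block upper triangular with these diagonal blocks.

The blocks $X_{ii}$ are injective for the first group of indices and surjective for the second. Their cokernels and kernels have the same total dimension. Choose the blocks $X_{ij}$, with $i$ in the first group and $j$ in the second, so that they map the sum of the kernels isomorphically onto a complement of the sum of the images. Set the other off-diagonal blocks equal to zero. Then $X$ is invertible.

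Let $X'$ and $J'$ be the submatrices of $X$ and $J$ formed by the blocks with indices greater than $i$. In block row $i$, the second equation of (12) already holds in the block columns up to $i$. In the remaining columns it has the form
$$2A'X'J'+E'X'=\text{a known matrix},$$
where $A'$ and $E'$ are the off-diagonal parts of block row $i$ of $A$ and $E$. By Lemma 7 and triangularity, $\binom{X'}{X'J'}$ has full column rank. So this equation is solvable.

Triangularity also gives $\det(s+2kA+E)=\prod_i\chi_i$. Thus (12) holds with $X$ invertible, and Section 6.1 yields the solution (5).

*Proof of necessity in (iv).* Let $Q$ be tame and rational. By (ii), (iii) and (11), its system is gauge equivalent over $K(x,\lambda)$ to a system with an $x$-independent matrix. This matrix is polynomial in $\lambda$, and its characteristic polynomial is $\chi(k,k^2-\lambda)$.

The two systems define two $\nabla_x$-stable lattices in one space, over the localization of $K(x)[\lambda]$ at $\lambda=0$. Their reductions modulo $\lambda$ have the same composition factors. This is the Brauer–Nesbitt argument: it suffices to treat lattices with $\lambda\Lambda\subset\Lambda'\subset\Lambda$, and then both reductions are extensions formed from $\Lambda/\Lambda'$ and $\Lambda'/\lambda\Lambda$.

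For the constant system the factors are the equations $y_x=ky$, where $k$ runs over the roots of $\chi(k,k^2)$. For the other system, the columns of $Q$ provide $d$ trivial factors. Hence $k=0$ is a root of multiplicity at least $d$. ∎

### 6.3 Examples

For $d=1$ the only class is $\chi=s$. So every rational solution of the Abelian equation, including those of [6], is equivalent to $w=1$, in agreement with [1, 3].

For $d=2$ consider
$$Q=\begin{pmatrix}q&xq+1\\ 1&x\end{pmatrix},\qquad U=\begin{pmatrix}-2q_x&2qq_x-q_{xx}\\ 0&0\end{pmatrix}.$$
Direct substitution shows that $Q$ solves (1) exactly when $q_t=q_{xxx}-6q_x^2$.

- The choice $q=ax-6a^2t$ gives $\chi=s(s-2a)$. These are all the polynomials allowed by Theorem 2 (iv). Thus every tame rational $2\times2$ solution of (1) is equivalent to exactly one member of this family, and only $a=0$ is equivalent to a constant.
- The choice $q=x^2/(24t)$ gives $U_{11}=-x/(6t)$. The eigenfunctions then involve Airy functions, and $\kappa=3/2$. So (1) has rational solutions which are not tame for every $d\ge2$.

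For $d\ge3$, the polynomial $\chi=s^d+s-k^2$ is admissible and $\chi(k,k^2)=k^{2d}$. Hence (1) has a solution, polynomial in $x$, whose spectral curve $k^2=s^d+s$ has genus $\lfloor(d-1)/2\rfloor$. No solution in its class has a potential bounded at infinity.

## 7 Conclusions and perspectives

In the Abelian case, Bäcklund transformations generate all rational solutions of the KdV eigenfunction equation from a constant. In the matrix case the constant has to be replaced by the polynomial solutions (5), one for each plane curve in a family with $d(d-1)/2$ parameters. The classification is unconditional for the whole hierarchy, for each flow with $m\ge d$, and for the time-independent solutions of (1).

Two questions are not settled here. The first is the classification of the solutions which are not tame. For equation (1) with $d\ge2$ such solutions exist, and only the meromorphy of their eigenfunctions and the sharp bound $\kappa\le3/2$ are established. The second concerns the threshold. The condition $m>d$ for the KdV flows is sharp for all $d$, whereas the condition $m\ge d$ for the eigenfunction flows is shown to be sharp only for $d\le2$.
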